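\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=2.54cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[hypertexnames=false,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dmin}{\delta^0}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title{Short paths and $k$-strong orientations of dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen and Wei showed that, when $n$ is large in terms of $k$, an $n$-vertex digraph $D$ has a $k$-strong orientation if $\dmin(D)\ge\lfloor(n+k-1)/2\rfloor$, and also if $d_D^+(x)+d_D^-(y)\ge n+2k-2$ for all missing arcs $xy$. Their proofs use two models of random orientation and two enumerations of sparse cuts. We derive both theorems, without enumerating cuts, from one greedy construction of paths of length at most four. A separate short argument extends the semi-degree theorem to $k\le\alpha n$ for any fixed $\alpha<1/3$. The previous range was $\alpha<0.094882\ldots$, and the constant $1/3$ is optimal.
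\end{abstract}

\section{Introduction}\label{sec1}

We follow the terminology of~\cite{BG}. Digraphs are finite and have neither loops nor parallel arcs. Two arcs $xy$ and $yx$ form a \textbf{digon}, and discarding one arc of every digon of a digraph $D$ produces an \textbf{orientation of $D$}. We call $D$ \textbf{$k$-strong} if it has more than $k$ vertices and $D-S$ is strongly connected whenever $|S|<k$. Throughout, $k$ is a positive integer.

For arc-connectivity, the orientation problem is settled. By theorems of Nash-Williams~\cite{NW} for graphs and Jackson~\cite{Jackson} for digraphs, edge- or arc-connectivity $2k$ guarantees an orientation of arc-connectivity at least $k$. The vertex version is a long-standing conjecture.

\begin{conjecture}[Jackson and Thomassen~\cite{Thomassen1989}]\label{conj}
A $2k$-strong digraph always has a $k$-strong orientation.
\end{conjecture}

For undirected graphs, Thomassen~\cite{Thomassen2015} settled the case $k=2$, and Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV} showed that connectivity $O(k^2)$ is enough. Their constant was improved by Bai, Bang-Jensen and Yan~\cite{BBY}.

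Bang-Jensen and Wei~\cite{BW} recently found the exact degree thresholds for $k$-strong orientations of large digraphs, and the aim of this note is to give simpler proofs of their results. Let $\dmin(D)$ denote the \textbf{minimum semi-degree} of $D$, that is, the least of all its indegrees and outdegrees. Their first main theorem is the following.

\begin{restatable}[Bang-Jensen and Wei]{theorem}{semithm}\label{thm1}
If $n$ is sufficiently large in terms of $k$, then an $n$-vertex digraph $D$ has a $k$-strong orientation whenever $\dmin(D)\ge\lfloor(n+k-1)/2\rfloor$.
\end{restatable}

\begin{corollary}[Bang-Jensen and Wei]\label{cor}
If $n$ is sufficiently large in terms of $k$, then an $n$-vertex digraph $D$ has a $k$-strong orientation whenever $d_D^+(v)+d_D^-(v)\ge\lfloor(3n+k-3)/2\rfloor$ for all vertices $v$.
\end{corollary}

Their second main theorem has a hypothesis of Woodall type. A \textbf{missing arc} is an ordered pair $xy$ of distinct vertices that is not an arc. Let $\sigma_2(D)$ be the least value of $d_D^+(x)+d_D^-(y)$ over the missing arcs $xy$, or $\infty$ if there are none.

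\begin{restatable}[Bang-Jensen and Wei]{theorem}{woodallthm}\label{thm2}
If $n$ is sufficiently large in terms of $k$, then an $n$-vertex digraph $D$ has a $k$-strong orientation whenever $\sigma_2(D)\ge n+2k-2$.
\end{restatable}

It is also shown in~\cite{BW} that Theorem~\ref{thm1} persists for $k\le\alpha n$ when $\alpha<0.094882\ldots$. We determine the optimal constant.

\begin{proposition}\label{prop}
Fix $0<\alpha<1/3$. If $n$ is sufficiently large in terms of $\alpha$ and $k\le\alpha n$, then an $n$-vertex digraph $D$ has a $k$-strong orientation whenever $\dmin(D)\ge\lfloor(n+k-1)/2\rfloor$. The statement is false for $\alpha=1/3$.
\end{proposition}

Our method is related to work on graphs of diameter two. Plesn\'ik~\cite{Plesnik} proved that their edge-connectivity equals their minimum degree. Payne, P\'or, Valtr and Wood~\cite[Theorem~2]{PPVW} showed that any two vertices $u,v$ of such a graph are joined by $\min\{d(u),d(v)\}$ edge-disjoint paths of length at most four; see also Peyrat~\cite{Peyrat} on deleting edges and arcs in diameter two. We use a crude directed version of this fact, which has a greedy proof.

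Random orientations of undirected graphs were studied by Aksoy and Horn~\cite{AH}. A recent preprint~\cite[Corollary~6]{Sampling} shows that they are $k$-strong with high probability if the graph is $(2+\varepsilon)k$-connected and $k\ge C_\varepsilon\log n$. This does not cover Theorem~\ref{thm1} even for graphs, since there the connectivity may be exactly $k$.

\medskip
\noindent\textbf{Proof strategy and organization.}
In Section~\ref{sec2} we note that, under either hypothesis, deleting $k-1$ vertices leaves a digraph of diameter at most two. In Section~\ref{sec3} we use this to join any two remaining vertices by many short paths, no two of which use the same digon. These paths survive a random orientation independently, and Theorem~\ref{thm1} follows. The random orientation is that of~\cite{BW}, but the paths replace the classification and counting of cuts carried out there. The section ends with the proof of Proposition~\ref{prop}, on which nothing else depends.

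Section~\ref{sec4} deduces Theorem~\ref{thm2} from a dichotomy: either every balanced orientation is $k$-strong, or all degrees are linear in $n$ and the lemma of Section~\ref{sec3} applies. The idea that balance forces both sides of a separation to be large is taken from~\cite[Lemma~4.3]{BW}; we include a direct proof. The dichotomy removes the need for the second random model, the bipartite degree estimate and the second cut count of~\cite{BW}. Two remarks follow in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

From now on, $D$ is a digraph with vertex set $V$, and $n=|V|\ge k+1$. Degrees $d^\pm(v)$ and neighbourhoods $N^\pm(v)$ without a subscript refer to $D$. For a digraph $H$, the number of its arcs with tail in $A$ and head in $B$ is $e_H(A,B)$. Paths and walks are directed.

A \textbf{split} is a partition $(A,S,B)$ of $V$ with $A,B\ne\varnothing$ and $|S|=k-1$. Suppose that an orientation $T$ of $D$ is not $k$-strong. Then there are a set $S$ of fewer than $k$ vertices and distinct $u,v\notin S$ such that $T-S$ has no $(u,v)$-path. By enlarging $S$ within $V\setminus\{u,v\}$, we may assume that $|S|=k-1$. Letting $A$ consist of the vertices reachable from $u$ in $T-S$, we obtain a split $(A,S,B)$ with $e_T(A,B)=0$.

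\begin{lemma}\label{common}
If $\sigma_2(D)\ge n+r-2$, then $|N^+(x)\cap N^-(y)|\ge r$ for every missing arc $xy$. In particular, $D-S$ has diameter at most two whenever $|S|<r$.
\end{lemma}

\begin{proof}
Both neighbourhoods lie in the $(n-2)$-element set $V\setminus\{x,y\}$, and their sizes add up to at least $n+r-2$.
\end{proof}

Note also that the condition $\dmin(D)\ge\lfloor(n+k-1)/2\rfloor$ implies
\begin{equation}\label{eqsum}
d^+(x)+d^-(y)\ge n+k-2\qquad\text{for all }x,y\in V.
\end{equation}

We recall from~\cite{BW} why the two theorems are sharp. Take two complete symmetric digraphs, of orders as equal as possible, that share $k-1$ vertices and cover $V$. Their union has minimum semi-degree $\lfloor(n+k-1)/2\rfloor-1$ and is not $k$-strong. Next, for $n\ge2k+1$, form $D_{n,k}$ from the complete symmetric digraph on $n-1$ vertices by joining a new vertex by digons to $2k-1$ old ones. Then $\sigma_2(D_{n,k})=n+2k-3$. No orientation of $D_{n,k}$ is $k$-strong, because the new vertex cannot receive both $k$ incoming and $k$ outgoing arcs.

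\section{Proofs of Theorem~\ref{thm1} and Corollary~\ref{cor}}\label{sec3}

\subsection{A short-path lemma}

In the \textbf{random orientation} of $D$, the arc to be discarded from each digon is chosen by an independent fair coin.

\begin{lemma}\label{paths}
Let $t$ be a positive integer, and suppose that $\sigma_2(D)\ge n+k-2$ and $\dmin(D)\ge k+3t$. Then the random orientation $T$ of $D$ satisfies
\[
\Prob(T\text{ is not $k$-strong})\le n^{k+1}(15/16)^t.
\]
\end{lemma}

\begin{proof}
Fix a set $S$ of $k-1$ vertices and distinct $u,v\notin S$. We construct $t$ paths from $u$ to $v$ in $D-S$, each of length at most four, such that no two of them contain equal or opposite arcs.

Suppose that fewer than $t$ paths have been chosen. Together with $S\cup\{u,v\}$, they cover at most $k+1+3(t-1)<\dmin(D)$ vertices. Pick uncovered vertices $x\in N^+(u)$ and $y\in N^-(v)$, possibly equal. By Lemma~\ref{common}, $D-S$ has an $(x,y)$-path of length at most two. Adding $ux$ and $yv$ gives a $(u,v)$-walk of length at most four in which \emph{every arc has $x$ or $y$ as an end}. The earlier paths avoid $x$ and $y$, so any $(u,v)$-path contained in this walk can be taken as the next path.

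Each of the $t$ paths lies in $T$ with probability at least $1/16$. These events are independent, since they depend on disjoint sets of coins. Hence $T-S$ has no $(u,v)$-path with probability at most $(15/16)^t$. Summing over the at most $n^{k+1}$ choices of $(S,u,v)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1} and the optimal linear range}

\semithm*

\begin{proof}
Put $t=\lfloor n/7\rfloor$. By~\eqref{eqsum} we have $\sigma_2(D)\ge n+k-2$. For large $n$ we also have $\dmin(D)\ge(n-1)/2\ge k+3t$ and $n^{k+1}(15/16)^t<1$. By Lemma~\ref{paths}, the random orientation is $k$-strong with positive probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
No indegree or outdegree exceeds $n-1$. Therefore $\dmin(D)\ge\lfloor(3n+k-3)/2\rfloor-(n-1)=\lfloor(n+k-1)/2\rfloor$, which is the hypothesis of Theorem~\ref{thm1}.
\end{proof}

When $k$ is close to $n/3$, the factor $n^{k+1}$ in Lemma~\ref{paths} is too large. For this range we sum over splits, as in~\cite{BW}. However, we describe the whole split by two neighbourhoods and a list of corrections, so that the choice of $S$ costs nothing.

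\begin{proof}[Proof of Proposition~\ref{prop}]
Put $\varepsilon=(1-3\alpha)/8$, and let $T$ be the random orientation of $D$. Each indegree or outdegree of $T$ is a sum $X$ of at most $n$ independent $\{0,1\}$-valued variables, with
\[
\mathbb{E}X\ge(n+k-2)/4\ge k-1+2\varepsilon n.
\]
For such a sum, Hoeffding's inequality~\cite{Hoeffding} gives $\Prob(X\le\mathbb{E}X-\varepsilon n)\le e^{-2\varepsilon^2n}$. Thus $\dmin(T)\ge k-1+\varepsilon n$ with probability at least $1-2ne^{-2\varepsilon^2n}$. In that event, every split $(A,S,B)$ with $e_T(A,B)=0$ has $|A|,|B|\ge\varepsilon n$. Indeed, in $T$ the out-neighbours of a vertex of $A$ lie in $A\cup S$, and the in-neighbours of a vertex of $B$ lie in $B\cup S$.

For $x,y\in V$, define $B_x=V\setminus(N^+(x)\cup\{x\})$ and $A_y=V\setminus(N^-(y)\cup\{y\})$. Consider any split with $|A|,|B|\ge\varepsilon n$. Choose $x\in A$ minimizing $p=|N^+(x)\cap B|$ and $y\in B$ minimizing $q=|N^-(y)\cap A|$. Then $|B\setminus B_x|=p$ and $|A\setminus A_y|=q$, while~\eqref{eqsum} gives $|A_y|+|B_x|\le n-k=|A|+|B|-1$. With $\symdiff$ denoting symmetric difference, it follows that
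\[
r:=|A\symdiff A_y|+|B\symdiff B_x|
=|A_y|+|B_x|-|A|-|B|+2(p+q)\le2(p+q)-1.
\]
By the choice of $x$ and $y$,
\[
e_D(A,B)\ge\frac{p|A|+q|B|}{2}\ge\frac{\varepsilon n(r+1)}{4}.
\]
The event $e_T(A,B)=0$ requires all these arcs to be discarded, so it has probability at most $2^{-e_D(A,B)}\le z^{r+1}$, where $z=2^{-\varepsilon n/4}$. The sum of these probabilities over all splits with $|A|,|B|\ge\varepsilon n$ is therefore at most
\[
\sum_{x,y\in V}\ \sum_{A,B\subseteq V}z^{1+|A\symdiff A_y|+|B\symdiff B_x|}=n^2z(1+z)^{2n}.
\]
Both this quantity and $2ne^{-2\varepsilon^2n}$ are independent of $k$ and tend to zero as $n\to\infty$. Hence $T$ is $k$-strong with positive probability once $n$ is large in terms of $\alpha$.

Finally, let $k$ be arbitrary and $n=3k$. The digraph $D_{n,k}$ of Section~\ref{sec2} has minimum semi-degree $2k-1=\lfloor(n+k-1)/2\rfloor$ and no $k$-strong orientation, so $\alpha=1/3$ is impossible.
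\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

The hypothesis of Theorem~\ref{thm2} permits vertices of small degree, and this is the only obstacle to applying Lemma~\ref{paths}. We show that if such a vertex exists, then no randomness is needed.

For an orientation $T$ of $D$, let $T'$ be the spanning subdigraph formed by those arcs of $T$ that come from digons. Call $T$ \textbf{balanced} if $|d_{T'}^+(v)-d_{T'}^-(v)|\le1$ for all $v\in V$. Such an orientation always exists. To find one, regard the digons as the edges of a graph, join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex.

\begin{lemma}\label{balanced}
Suppose that $\sigma_2(D)\ge n+2k-2$. If some balanced orientation $T$ of $D$ is not $k$-strong, then
\[
\dmin(D)\ge\frac{n-k+1}{2(k+1)}-1.
\]
\end{lemma}

\begin{proof}
Take a split $(A,S,B)$ with $e_T(A,B)=0$. Our assumptions are invariant under reversing all arcs and interchanging $A$ and $B$; this is the symmetry used below.

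Every arc of $T'$ leaving $A$ ends in $S$, so at most $(k-1)|A|$ arcs of $T'$ leave $A$. By balance, at most $k|A|$ arcs of $T'$ enter $A$. Each arc of $D$ from $A$ to $B$ was discarded, so its reverse is one of these entering arcs. This and symmetry give
\begin{equation}\label{eqsparse}
e_D(A,B)\le k|A|\qquad\text{and}\qquad e_D(A,B)\le k|B|.
\end{equation}

In particular, some $x\in A$ has $|N^+(x)\cap B|\le k$. If some $y\in B$ had $N^-(y)\cap A=\varnothing$, then $xy$ would be a missing arc with $|N^+(x)\cap N^-(y)|\le|S|+k<2k$, contrary to Lemma~\ref{common}. Thus $|B|\le e_D(A,B)\le k|A|$, and symmetrically $|A|\le k|B|$. Since $|A|+|B|=n-k+1$, we obtain
\begin{equation}\label{eqlarge}
|A|,|B|\ge\frac{n-k+1}{k+1}.
\end{equation}

Let $B'$ be the set of $y\in B$ with $|N^-(y)\cap A|\le2k$. Then $|B'|\ge|B|/2$ by~\eqref{eqsparse}, and $d^-(y)\le n-1-|A|+2k$ for all $y\in B'$. Now let $w\in V$. If $wy$ is a missing arc for some $y\in B'$, then
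\[
d^+(w)\ge n+2k-2-d^-(y)\ge|A|-1.
\]
Otherwise $B'\setminus\{w\}\subseteq N^+(w)$, and so $d^+(w)\ge|B|/2-1$. In both cases~\eqref{eqlarge} gives the claimed bound on $d^+(w)$. The bound on indegrees follows by symmetry.
\end{proof}

\woodallthm*

\begin{proof}
Take a balanced orientation of $D$. If it is $k$-strong, we are done. If not, put $t=\lfloor n/(7k+7)\rfloor$. For large $n$, Lemma~\ref{balanced} gives $\dmin(D)\ge k+3t$, and we have $n^{k+1}(15/16)^t<1$. Since $\sigma_2(D)\ge n+k-2$, Lemma~\ref{paths} provides a $k$-strong orientation.
\end{proof}

\section{Remarks}\label{sec5}

\noindent\textbf{Diameter in place of density.}
The proof of Lemma~\ref{paths} uses the bound on $\sigma_2(D)$ only to ensure that $D-S$ has diameter at most two whenever $|S|=k-1$. Hence there is an absolute constant $C$ such that every digraph with this property and with $\dmin(D)\ge Ck\log n$ has a $k$-strong orientation $T$. The same proof shows that $T$ can be chosen so that each of the digraphs $T-S$ has diameter at most four. This applies in particular to Theorem~\ref{thm1}.

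\medskip
\noindent\textbf{The least admissible order.}
By Proposition~\ref{prop}, Theorem~\ref{thm1} holds for all $n\ge(3+o(1))k$ as $k\to\infty$, and it fails for $n=3k$. We do not know whether it holds for every $n\ge3k+1$.

\end{document}
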